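# Sending Correlated Gaussian Sources over a Gaussian MAC with Rate-Limited Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $K$ transmitters sees one component of a memoryless Gaussian vector source and describes it over a power-constrained Gaussian multiple-access channel (MAC). The receiver can talk back, but only at $R_{\rm F}$ nats per channel use. We ask how small the squared-error distortions can be.

We determine the exact high-SNR asymptotics for every $K$, every nonsingular source covariance, all transmit powers, and every feedback rate. The MAC behaves like a single-user channel whose power is an explicit functional of the rate-distortion function of the source. For two sources of correlation $\rho$ this power is $P_1+P_2+2\hat\rho\sqrt{P_1P_2}$, where $1-\hat\rho^2=(1-\rho^2)e^{-2R_{\rm F}}$. The same formula gives the sum-capacity of the Gaussian MAC with rate-limited feedback, up to a term that vanishes at high SNR. The converse is non-asymptotic. In the matching scheme the receiver tells the transmitters how to rotate their source sequences, and it finds the rotations by secure computation over the channel.

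## 1 Introduction

Lapidoth and Tinguely studied the transmission of a bivariate Gaussian source over a Gaussian MAC without feedback [1] and with perfect feedback [2]. At high signal-to-noise ratio (SNR) their two answers differ in one term. The useful received power is $P_1+P_2+2|\rho|\sqrt{P_1P_2}$ in the first case and $P_1+P_2+2\sqrt{P_1P_2}$ in the second. Perfect feedback, however, needs a return link of infinite capacity. Here the link has an arbitrary finite rate, and the number of sources is arbitrary.

Imperfect feedback is poorly understood even for independent messages. Ozarow [3] found the two-user capacity region with perfect feedback. Achievable regions are due to Lapidoth and Wigger [4] for noisy feedback, and to Shaviv and Steinberg [5] and Belhadj Amor [6] for rate-limited feedback. We know of no earlier determination of the high-SNR limit at any positive finite feedback rate.

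We prove a necessary condition that holds above an explicit SNR, and we give a scheme that meets it as the SNR grows. This determines the high-SNR distortions and sum-capacity, and it shows that source-channel separation is in general suboptimal at every finite feedback rate. We do not determine the distortion region at finite SNR.

## 2 Problem Statement

### 2.1 Setup

Let $K\ge2$. The source vectors $(S_{1,k},\dots,S_{K,k})$, $k=1,\dots,n$, are IID $\mathcal N(0,\mathsf C)$ with $\mathsf C\succ0$. Transmitter $i$ knows $\mathbf S_i=(S_{i,1},\dots,S_{i,n})$, and $\mathbf S=(\mathbf S_1,\dots,\mathbf S_K)$. The channel is
$$Y_k=X_{1,k}+\dots+X_{K,k}+Z_k,$$
where the $Z_k$ are IID $\mathcal N(0,N)$ and independent of $\mathbf S$.

The feedback link is common to the transmitters, as in [5]. After seeing $Y_k$, the receiver broadcasts $F_k=g_k(Y^k)\in\{1,\dots,M_k\}$. The inputs are $X_{i,k}=f_{i,k}(\mathbf S_i,F^{k-1})$. For given $R_{\rm F}\ge0$ and $P_i>0$ we require
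$$\frac1n\sum_{k=1}^n\ln M_k\le R_{\rm F},\qquad \frac1n\sum_{k=1}^n\mathsf E[X_{i,k}^2]\le P_i .\tag{1}$$
The receiver forms estimates $\hat{\mathbf S}_i$ from $\mathbf Y=Y^n$. Rates are in nats. High SNR means $N\to0$ with $\mathsf C$, the powers, and $R_{\rm F}$ fixed.

### 2.2 Achievability of Distortion Tuples

**Definition 2.1.** The tuple $(D_1,\dots,D_K)$ is *achievable* if some sequence of schemes obeying (1) has $\limsup_n\frac1n\mathsf E\|\mathbf S_i-\hat{\mathbf S}_i\|^2\le D_i$ for every $i$.

If the sources are replaced by independent uniform messages, to be decoded with vanishing average error probability, the supremum of the achievable sum-rates is denoted by $C_{\rm sum}(N,R_{\rm F})$.

### 2.3 Normalization and Symmetric Version

Scaling a source component only rescales its distortion, so we take $\mathsf C_{ii}=1$. For $K=2$ we write $\rho=\mathsf C_{12}$. The *symmetric version* has $K=2$ and $P_1=P_2=P$. There $D^*$ denotes the infimum of all $D$ for which $(D,D)$ is achievable.

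## 3 Main Results

### 3.1 Necessary Condition for Achievability

For a matrix $0\preceq\mathsf B\prec\mathsf C$, put
$$\mathcal R(\mathsf B)=\frac12\ln\frac{\det\mathsf C}{\det(\mathsf C-\mathsf B)},\qquad x(\mathsf B)=\sum_{i=1}^K\sqrt{P_i\mathsf B_{ii}} .$$
The rate-distortion function of the source is $R_S(D_1,\dots,D_K)=\min\{\mathcal R(\mathsf B):1-\mathsf B_{ii}\le D_i\ \forall i\}$. Define
$$\gamma(r)=\max\{x(\mathsf B):\mathcal R(\mathsf B)\le r\}.$$
Thus $\gamma(r)$ is the largest value of $\sum_i\sqrt{P_i(1-d_i)}$ over the distortions $d_i\le 1$ that a centralized encoder attains at rate $r$. The *effective power* is
$$P_{\rm eff}(R_{\rm F})=\inf_{r>0}\ \frac{\gamma(r+R_{\rm F})^2}{1-e^{-2r}} .\tag{2}$$

**Theorem 3.1.** Let $R_{\rm F}>0$. The infimum in (2) is attained at some $s>0$. If $N\le P_{\rm eff}(R_{\rm F})/(e^{2s}-1)$, then every scheme of every blocklength satisfies
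$$\frac1nI(\mathbf S;\mathbf Y)\le\frac12\ln\Big(1+\frac{P_{\rm eff}(R_{\rm F})}N\Big).\tag{3}$$
In particular, the right side of (3) bounds $R_S(D_1,\dots,D_K)$ for every achievable tuple.

*Proof.* See Appendix A.

The proof is a dependence-balance argument [7] applied to a noisier copy of the output. The noisier copy is Ozarow's device [8], which Kang, Liu, and Chong [9] used for correlated codes on the Gaussian MAC. We combine it with Gaussian hypercontractivity and with a correlation inequality (Lemma A.3).

### 3.2 Rotation Scheme

Suppose each transmitter applies an orthogonal matrix to a block of $m$ source samples and sends the result. A list of $e^{mR_{\rm F}}$ choices of these matrices typically contains one that aligns the $K$ signals unusually well. A helper who saw the sources could announce its index. Correlating inputs by such a selection is the idea behind the cooperation facilitator of Noorzad, Effros, and Langberg [10].

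Our only possible helper is the receiver, and signals that it already knows are not worth sending. It must therefore find the index while learning essentially nothing else. For this we use additive randomized encodings, introduced by Halevi, Ishai, Kushilevitz, and Rabin [11].

**Theorem 3.2** (Bitansky, Erabelli, Garg, Ishai [12])**.** Let $f$ be a function on a product $\mathcal T_1\times\dots\times\mathcal T_K$ of finite sets, and let $\zeta>0$. There are a finite abelian group and randomized maps $t_i\mapsto E_i$ into it, using independent finite strings of fair bits, such that for every input $t$:

1. a fixed decoder recovers $f(t)$ from $\sum_iE_i$ with probability at least $1-\zeta$;
2. the law of $\sum_iE_i$ is within total variation $\zeta$ of a law that depends only on $f(t)$.

The encodings can be enormous, but their size does not depend on $N$, so at high SNR the MAC adds them in a vanishing fraction of the time. We draw their randomness from bits that have to be delivered anyway, which makes the resulting rate loss vanish too.

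**Theorem 3.3** (High-SNR Distortion)**.** Let $R_{\rm F}\ge0$. For every $\epsilon>0$ there is a $\kappa>0$ such that, whenever $N,D_1,\dots,D_K\in(0,\kappa]$, the tuple $(D_1,\dots,D_K)$ is achievable if
$$\frac{P_{\rm eff}(R_{\rm F})}N\prod_{i=1}^KD_i\ \ge\ (1+\epsilon)\det\mathsf C,$$
and is not achievable if the left side is at most $(1-\epsilon)\det\mathsf C$.

*Proof.* See Appendix B.

**Remark 3.1.** The theorem remains true if any one transmitter is cut off from the feedback. For two users, one-sided feedback is thus asymptotically as good as common feedback.

The next two corollaries, proved in Appendix C, evaluate (2).

**Corollary 3.1** (Two sources)**.** For $K=2$,
$$P_{\rm eff}(R_{\rm F})=P_1+P_2+2\hat\rho\sqrt{P_1P_2},\qquad \hat\rho=\sqrt{1-(1-\rho^2)e^{-2R_{\rm F}}}.\tag{4}$$
For $R_{\rm F}>0$, bound (3) holds whenever $\sqrt{P_1P_2}/N\ge\hat\rho/(1-\hat\rho^2)$.

The high-SNR constants of [1] and [2] are the endpoints $R_{\rm F}=0$ and $R_{\rm F}\to\infty$ of (4).

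**Corollary 3.2** (No feedback)**.** For every $K$,
$$P_{\rm eff}(0)=G_0:=\max\{\operatorname{tr}(\mathsf C\mathsf Q):\mathsf Q\succeq0,\ \mathsf Q_{ii}=P_i\ \forall i\}.\tag{5}$$

**Remark 3.2.** Rotations matter even without feedback. For three sources of pairwise correlation $-a$, $0<a<\frac12$, and equal powers $P$, (5) equals $3P+3aP$. The inputs $X_i=\pm\sqrt P\,S_i$ deliver at most $3P+2aP$.

### 3.3 Source-Channel Separation

The performance of separation depends on the sum-capacity, which the same arguments determine.

**Theorem 3.4** (High-SNR Sum-Capacity)**.** Let $P^{\rm ind}_{\rm eff}$ denote (2) for $\mathsf C=\mathsf I$. For every $R_{\rm F}\ge0$,
$$\lim_{N\to0}\Big[C_{\rm sum}(N,R_{\rm F})-\frac12\ln\frac{P_{\rm eff}^{\rm ind}(R_{\rm F})}N\Big]=0 .$$
For equal powers $P$ we have $P_{\rm eff}^{\rm ind}=KP\big(1+(K-1)\beta\big)$, where $\beta\in[0,1)$ solves
$$(1-\beta)^{K-1}\big(1+(K-1)\beta\big)=e^{-2R_{\rm F}}.$$

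*Proof.* See Appendix C.

For two users of power $P$, one bit of feedback per channel use raises the effective power from $2P$ to $(2+\sqrt3)P$. Full cooperation gives $4P$.

**Corollary 3.3.** For $K=2$, $\rho\ne0$, and every finite $R_{\rm F}$, source-channel separation does not attain the asymptotics of Theorem 3.3.

*Proof.* Separation requires $R_S(D_1,D_2)\le C_{\rm sum}$, and (4) is strictly increasing in $|\rho|$. ∎

With perfect feedback, by contrast, separation is asymptotically optimal [2]. Finally, Theorem 3.3 and (4) give the symmetric case.

**Corollary 3.4.** In the symmetric version,
$$\lim_{P/N\to\infty}\sqrt{\frac PN}\,D^*=\sqrt{\frac{1-\rho^2}{2(1+\hat\rho)}} .$$

## 4 Summary

For Gaussian sources on a Gaussian MAC with feedback of rate $R_{\rm F}$, we obtained:

- a non-asymptotic necessary condition in terms of the effective power (Theorem 3.1);
- a scheme that meets it at high SNR, for all source covariances, powers, and feedback rates (Theorem 3.3);
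- the high-SNR sum-capacity (Theorem 3.4), and the suboptimality of separation (Corollary 3.3).

The proofs give no rate of convergence in the SNR.

## A Proof of Theorem 3.1

### A.1 Stationary Pairs

Let $\lambda>0$, and let $0\preceq\mathsf B\prec\mathsf C$ have positive diagonal. Write
$$b_i=\sqrt{\mathsf B_{ii}},\quad x=x(\mathsf B),\quad \Delta=\mathsf C-\mathsf B,\quad \mu_i=\frac{\lambda\sqrt{P_i}}{b_i},\quad \mathsf M=\Delta^{-1}-\operatorname{diag}(\mu_i),$$
and $s=\frac12\ln(1+\lambda x)$. Call $(\lambda,\mathsf B)$ *stationary* if
$$\mathsf M\succeq0,\qquad \mathsf M\mathsf B=0,\qquad \mathcal R(\mathsf B)=s+R_{\rm F}.\tag{6}$$
Its *value* is $G=x^2+x/\lambda$, and its *threshold* is $\nu=(1+\lambda x)/\lambda^2$. These satisfy
$$\lambda\sqrt\nu=e^s,\qquad x=2\sqrt\nu\sinh s,\qquad \nu e^{2s}=\nu+G.\tag{7}$$

**Lemma A.1.** For $R_{\rm F}>0$ the infimum in (2) is attained. Each minimizer is the number $s$ of a stationary pair of value $P_{\rm eff}(R_{\rm F})$.

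*Proof.* Since $x(\cdot)$ is concave and $\mathcal R$ is convex, $\gamma$ is concave. The ratio in (2) tends to $\infty$ as $r\to0$, and to $x_\infty^2$ as $r\to\infty$, where $x_\infty=\sum_i\sqrt{P_i}$.

By Hadamard's inequality, $\mathcal R(\mathsf B)\le r+R_{\rm F}$ forces $1-\mathsf B_{ii}\ge ce^{-2r/K}$ for some $i$. Hence $\gamma(r+R_{\rm F})\le x_\infty-c'e^{-2r/K}$, with positive constants $c,c'$. As $K\ge2$, the ratio is below $x_\infty^2$ for large $r$. So a minimizer $s$ exists.

Let $G=P_{\rm eff}(R_{\rm F})$, and let $\mathsf B$ attain $x=\gamma(s+R_{\rm F})$. Then $\gamma(r+R_{\rm F})\ge\sqrt{G(1-e^{-2r})}$ for all $r>0$, with equality at $r=s$. A supporting line of $\gamma$ at $s+R_{\rm F}$ therefore has slope $1/\lambda:=(G-x^2)/x$. It follows that $G=x^2+x/\lambda$, that $1+\lambda x=e^{2s}$, and that
$$\lambda x(\mathsf B')-\mathcal R(\mathsf B')\le\lambda x-s-R_{\rm F}\qquad\text{for all }0\preceq\mathsf B'\prec\mathsf C .$$
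Taking $\mathsf B'=\mathsf B$ shows that $\mathcal R(\mathsf B)=s+R_{\rm F}$ and that $\mathsf B$ maximizes the left side. Its diagonal is positive, because the square root has infinite slope at zero. The gradient of the left side at $\mathsf B$ is $-\mathsf M/2$. Optimality over the positive semidefinite cone gives $\mathsf M\succeq0$ and $\mathsf M\mathsf B=0$. ∎

For the rest of this appendix, fix any stationary pair. We prove (3) with $G$ in place of $P_{\rm eff}$, for all $N\le\nu$.

### A.2 Two Inequalities

The first inequality concerns the source. It rests on the following form of Gaussian hypercontractivity.

**Theorem A.1** (Chen, Dafnis, Paouris [13])**.** Let $(\mathbf N_1,\dots,\mathbf N_K)$ consist of $n$ IID samples of $\mathcal N(0,\Delta)$. If $w_i>0$ and $\Delta\preceq\operatorname{diag}(\Delta_{ii}/w_i)$, then for all nonnegative measurable $g_i$,
$$\mathsf E\prod_ig_i(\mathbf N_i)^{w_i}\le\prod_i\big(\mathsf E\,g_i(\mathbf N_i)\big)^{w_i}.$$

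**Lemma A.2.** For every random variable $\Xi$ with $I(\mathbf S;\Xi)<\infty$,
$$\sum_i\mu_i(1-b_i^2)\Big[\frac1nI(\mathbf S_i;\Xi)+\frac12\ln(1-b_i^2)\Big]\le\frac1nI(\mathbf S;\Xi)-s-R_{\rm F}.$$

*Proof.* Put $w_i=\mu_i\Delta_{ii}=\mu_i(1-b_i^2)$. Theorem A.1 applies because $\mathsf M\succeq0$. Let $\Pi$ be the law of $(\mathbf N_1,\dots,\mathbf N_K)$, and let $Q\ll\Pi$. Taking $g_i=dQ_i/d\Pi_i$ and using the Donsker–Varadhan inequality gives
$$\sum_iw_iD(Q_i\|\Pi_i)\le D(Q\|\Pi).$$
Apply this to the conditional law of $\mathbf S$ given $\Xi$, average over $\Xi$, and divide by $n$:
$$\sum_iw_i\Big[\frac1nI(\mathbf S_i;\Xi)+\frac{b_i^2}{2\Delta_{ii}}+\frac12\ln\Delta_{ii}\Big]\le\frac1nI(\mathbf S;\Xi)+\frac12\operatorname{tr}(\Delta^{-1}\mathsf B)-\mathcal R(\mathsf B).$$
Since $\mathsf M\mathsf B=0$, we have $\operatorname{tr}(\Delta^{-1}\mathsf B)=\sum_i\mu_ib_i^2$. This cancels the middle terms on the left. Now use (6). ∎

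The second inequality concerns the channel. It uses the monotone map to a Gaussian, as in Talagrand's transportation inequality [14]. The Lipschitz bound on that map is known [15].

**Lemma A.3.** Let $U=X+\sqrt\nu\,\tilde Z$, where $\mathsf EX^2<\infty$ and $\tilde Z$ is standard Gaussian and independent of $(X,\Theta)$. There is a standard Gaussian $W$, independent of $\Theta$ and a function of $(U,\Theta)$, such that
$$\mathsf E[XW]\ge2\sqrt\nu\,\sinh I(X;U|\Theta).$$

*Proof.* Let $\Phi$ and $\varphi$ be the standard Gaussian distribution function and density. Let $H_\theta$ and $p_\theta$ be those of $U$ given $\Theta=\theta$. Put $\psi_\theta=\Phi^{-1}\circ H_\theta$ and $W=\psi_\Theta(U)$. Then $W$ is standard Gaussian given every $\theta$.

The function $\varphi\circ\Phi^{-1}$ is concave, and $H_\theta(u)=\mathsf E[\Phi((u-X)/\sqrt\nu)\mid\theta]$. By Jensen's inequality,
$$\sqrt\nu\,p_\theta(u)=\mathsf E\big[\varphi\big((u-X)/\sqrt\nu\big)\,\big|\,\theta\big]\le\varphi(\psi_\theta(u)).$$
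Since $\psi_\theta'=p_\theta/\varphi(\psi_\theta)$, the variable $L=-\ln\big(\sqrt\nu\,\psi'_\Theta(U)\big)$ is nonnegative. Its mean is
$$\mathsf EL=h(U|\Theta)-\tfrac12\ln(2\pi e\nu)=I(X;U|\Theta).$$
Gaussian integration by parts, conditionally on $\Theta$, gives
$$\mathsf E[UW]=\mathsf E[(\psi_\Theta^{-1})'(W)]=\sqrt\nu\,\mathsf Ee^{L},\qquad \mathsf E[\tilde ZW]=\sqrt\nu\,\mathsf E\psi_\Theta'(U)=\mathsf Ee^{-L}.$$
Both steps are justified by Tonelli's theorem, as the functions are smooth and increasing and the variables are square-integrable. Hence $\mathsf E[XW]=2\sqrt\nu\,\mathsf E\sinh L$. The claim follows because $\sinh$ is convex on $[0,\infty)$. ∎

### A.3 Concluding the Proof of Theorem 3.1

Let $U_k=Y_k+Z_k'$, where the $Z'_k$ are IID $\mathcal N(0,\nu-N)$ and independent of everything else. Put $\Theta_k=(U^{k-1},F^{k-1})$ and $\Xi=(U^n,F^n)$. With an independent uniform time index $J$, write
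$$X_i=X_{i,J},\quad X=\sum_iX_i,\quad U=U_J,\quad \Theta=(J,\Theta_J),\quad \iota=I(X;U|\Theta).$$
The input $X_{i,k}$ is a function of $(\mathbf S_i,\Theta_k)$, and $Z_k+Z_k'$ is independent of $(\mathbf S,\Theta_k)$. The chain rule and (1) therefore give
$$\frac1nI(\mathbf S;\Xi)\le\iota+R_{\rm F},\qquad \frac1nI(\mathbf S_i;\Xi)\ge I(X_i;U|\Theta).\tag{8}$$

Take $W$ from Lemma A.3, and let $c_i=\mathsf E[X_iW]/\sqrt{P_i}$. The power constraint gives $\mathsf E(W-c_iX_i/\sqrt{P_i})^2\le1-c_i^2$. Since $W$ is standard Gaussian and independent of $\Theta$,
$$I(X_i;U|\Theta)\ge I(X_i;W)\ge-\frac12\ln(1-c_i^2)\ge-\frac12\ln(1-b_i^2)+\frac{b_i(c_i-b_i)}{1-b_i^2}.\tag{9}$$
The last step is convexity. Insert (8) and (9) in Lemma A.2, and use $\mu_ib_i=\lambda\sqrt{P_i}$:
$$\lambda\big(\mathsf E[XW]-x\big)\le\iota-s .$$
By Lemma A.3 and (7), $2e^s(\sinh\iota-\sinh s)\le\iota-s$. This is impossible for $\iota>s$. Thus $\iota\le s$, which by (7) means
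$$e^{2h(U|\Theta)}\le2\pi e(\nu+G).\tag{10}$$

The feedback $F^{k-1}$ is a function of $Y^{k-1}$, so
$$h(U_k|\Theta_k)\ge h(U_k|Y^{k-1},U^{k-1})=h(U_k|Y^{k-1}).$$
The conditional entropy-power inequality and the convexity of $t\mapsto\ln(e^{2t}+c)$ now give
$$e^{2h(U|\Theta)}\ge e^{2h(\mathbf Y)/n}+2\pi e(\nu-N).$$
With (10), $h(\mathbf Y)\le\frac n2\ln2\pi e(N+G)$. Since $h(\mathbf Y|\mathbf S)=\frac n2\ln2\pi eN$, this proves (3). The statement on $R_S$ follows from the rate-distortion converse. ∎

## B Proof of Theorem 3.3

If $R_{\rm F}>0$, let $G$ be the value of any stationary pair. If $R_{\rm F}=0$, let $G=G_0$, as defined in (5).

### B.1 A Coupling of Source Samples

**Lemma B.1.** There are an integer $d$, orthogonal $d\times d$ matrices $\mathsf O_i$, and a nonsingular centered Gaussian array $\tilde S=(\tilde S_1,\dots,\tilde S_K)$, $\tilde S_i\in\mathbb R^d$, such that:

1. each of the $d$ samples $(\tilde S_{1,l},\dots,\tilde S_{K,l})$ has law $\mathcal N(0,\mathsf C)$;
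2. the divergence of the law of $\tilde S$ from that of $d$ independent such samples is $dR_{\rm F}$;
3. $\sum_i\sqrt{P_i}\,\mathsf O_i\tilde S_i\sim\mathcal N(0,G\mathsf I)$.

*Proof.* We use Tsirelson's construction [16]. Let $d=2^K$, and let $\sigma_x,\sigma_z$ be the real Pauli matrices. The matrices
$$\mathsf J_l=\sigma_z^{\otimes(l-1)}\otimes\sigma_x\otimes\mathsf I_2^{\otimes(K-l)},\qquad l=1,\dots,K,$$
are symmetric, square to $\mathsf I$, and anticommute. For unit vectors $u_i\in\mathbb R^K$, the matrices $\mathsf O_i=\sum_lu_{i,l}\mathsf J_l$ are therefore symmetric and orthogonal, with
$$\mathsf O_i\mathsf O_j+\mathsf O_j\mathsf O_i=2\langle u_i,u_j\rangle\mathsf I.\tag{11}$$

If $R_{\rm F}=0$, take independent samples and $\langle u_i,u_j\rangle=\mathsf Q_{ij}/\sqrt{P_iP_j}$, with $\mathsf Q$ optimal in (5). Property 3 then follows from (11).

If $R_{\rm F}>0$, take $\langle u_i,u_j\rangle=\mathsf B_{ij}/(b_ib_j)$ and
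$$\tilde S_i=b_i\mathsf O_iW+N_i,$$
where $W\sim\mathcal N(0,\mathsf I_d)$ and $(N_1,\dots,N_K)\sim\mathcal N(0,\Delta_d)$ are independent, with $\Delta_d=\Delta\otimes\mathsf I_d$. By (11), every diagonal entry of $\mathsf O_i\mathsf O_j$ equals $\langle u_i,u_j\rangle$. This gives Property 1.

Let $\mathsf A$ and $\mathsf L$ be the $Kd\times d$ matrices that stack the blocks $b_i\mathsf O_i$ and $\sqrt{P_i}\,\mathsf O_i$, respectively. From $\mathsf M\mathsf B=0$ we get $\sum_j\mathsf M_{ij}b_ju_j=0$, and hence $\sum_j\mathsf M_{ij}b_j\mathsf O_j=0$. Consequently
$$\Delta_d^{-1}\mathsf A=\lambda\mathsf L,\qquad \mathsf A^{\sf T}\mathsf L=x\mathsf I .$$
The covariance $\mathsf A\mathsf A^{\sf T}+\Delta_d$ of $\tilde S$ thus has determinant $(\det\Delta)^d(1+\lambda x)^d$. By Property 1, the divergence in Property 2 is a difference of entropies, and it equals $d(\mathcal R(\mathsf B)-s)=dR_{\rm F}$. Finally,
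$$\mathsf L^{\sf T}(\mathsf A\mathsf A^{\sf T}+\Delta_d)\mathsf L=(x^2+x/\lambda)\mathsf I,$$
which is Property 3. ∎

### B.2 Selecting the Rotations

Split the real line into $2^a$ intervals of equal standard Gaussian probability, and let $T_i$ be the centroid of the interval containing $S_i$. Write $T=(T_1,\dots,T_K)$, with alphabet $\mathcal T$. Each $T_i$ is uniform, and $\mathsf ET_i^2\le1$. As $a\to\infty$, $T_i\to S_i$ in mean square and
$$\sum_iH(T_i)-H(T)\to-\tfrac12\ln\det\mathsf C.\tag{12}$$

A *selection rule* consists of a length $m$, a number $\delta>0$, an index $F=f(T^m)\in\{1,\dots,M\}$, and vectors $V_i=v_i(T_i^m,F)\in\mathbb R^m$, such that
$$\ln M\le mR_{\rm F},\qquad \tfrac1m\mathsf E\|V_i\|^2+\delta<P_i .$$
Its *entropy* is $h_0=\frac1mh\big(\sum_iV_i+\Gamma\,\big|\,F\big)$. Here and below, $\Gamma$ is an independent vector with IID $\mathcal N(0,K\delta)$ entries.

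**Lemma B.2.** For every $\epsilon>0$ and all large $a$, some selection rule has $h_0\ge\frac12\ln(2\pi eG)-\epsilon$.

*Proof.* Choose $\alpha\in(0,1)$ with $\ln(1-\alpha)>-\epsilon$, and put $\delta=\frac\alpha2\min_iP_i$. Let $\tilde T$ be the entrywise quantization of $\tilde S$. Its law $Q$ is positive on all of $\mathcal T^d$. Put
$$v(t)=\sum_i\sqrt{(1-\alpha)P_i}\,\mathsf O_it_i,$$
and let $q$ be the density of $v(\tilde T)+\Gamma$. By Property 3 and the lower semicontinuity of mutual information, for all large $a$,
$$h(q)/d>\tfrac12\ln(2\pi eG)-\epsilon/2 .\tag{13}$$
If $R_{\rm F}=0$, take $m=d$, $M=1$, and the summands of $v$ as the $V_i$.

Now let $R_{\rm F}>0$. By Properties 1 and 2 and data processing,
$$R':=H(T)-H(\tilde T)/d<R_{\rm F}.$$
The inequality is strict because the Gaussian likelihood ratio is not a function of the quantized values. Fix $0<\eta<\min\{R_{\rm F}-R',\epsilon/2\}$. Let $m\to\infty$ through multiples of $d$, and put $M=\lceil e^{m(R'+\eta)}\rceil$.

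Cut a sequence in $\mathcal T^m$ into consecutive $d$-tuples. Call it *good* if their empirical law is within $cm^{-1/3}$ of $Q$, for a large constant $c$. With probability tending to one, the type of $T^m$ is within $m^{-1/3}$ of the law of $T$.

Every sequence of such a type has a good rearrangement. Indeed, start from a sequence whose $d$-tuple type is within $O(1/m)$ of $Q$. By Property 1, changing $O(m^{2/3})$ letters gives it the required type. Comparing the sizes of type classes, a uniformly random permutation produces a good rearrangement with probability at least
$$e^{(m/d)H(\tilde T)-mH(T)-o(m)}=e^{-mR'-o(m)}.$$
Hence there are permutations $\pi_1,\dots,\pi_M$ such that, with probability tending to one, some $\pi_j(T^m)$ is good. Let $F$ be the first such $j$, or $1$ if there is none, and put $\hat T=\pi_F(T^m)$.

Form $V_i$ by applying $\sqrt{(1-\alpha)P_i}\,\mathsf O_i$ to each $d$-tuple of $\hat T_i$. Then $\|V_i\|^2=(1-\alpha)P_i\|T_i^m\|^2$, so this is a selection rule for large $m$.

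The expected $d$-tuple type of $\hat T$ tends to $Q$, and $H(\hat T|F)\ge mH(T)-\ln M$. Therefore
$$D\big(P_{\hat T|F}\,\big\|\,Q^{\otimes m/d}\,\big|\,P_F\big)=\tfrac mdH(\tilde T)+o(m)-H(\hat T|F)\le m\eta+o(m).$$
By data processing, the same bound holds for the conditional divergence of $\sum_iV_i+\Gamma$ from $q^{\otimes m/d}$. That divergence equals $\frac mdh(q)+o(m)-mh_0$, since its cross-entropy term is a sum over $d$-tuples of the fixed function $t\mapsto-\mathsf E\ln q(v(t)+\Gamma)$. So $h_0\ge h(q)/d-\eta-o(1)$, and (13) completes the proof. ∎

Multiplying all the $V_i$ by one orthogonal matrix that depends on $F$ changes neither their norms nor $h_0$. We can thus make any one $V_i$ a fixed multiple of $T_i^m$. Below, the feedback is used only to form the $V_i$, which proves Remark 3.1.

### B.3 Implementing a Selection Rule

**Lemma B.3.** Fix a selection rule and $\epsilon>0$. There are $R_0$ and $N_0>0$ with the following property. Suppose that $N\le N_0$, that $R_i\ge R_0$ for all $i$, and that
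$$H(T)+\sum_iR_i\le h_0-\tfrac12\ln(2\pi eN)-\epsilon .\tag{14}$$
Let Transmitter $i$ hold $T_i^n$ and a message of $\lfloor nR_i/\ln2\rfloor$ fair bits, the messages being independent of each other and of $T^n$. Then the receiver can recover $T^n$ and all the messages with vanishing error probability. The scheme obeys (1), and it meets the power constraints for every realization.

*Proof.* Put $\eta=\epsilon/7$ and $R_+=\sum_iR_i$.

*Step 1: Integer encodings.* Apply Theorem 3.2 to $f$. We first replace the group by the integers. Write it as $\prod_l\mathbb Z_{q_l}$, and represent each coordinate by an integer in $[0,q_l)$. Transmitter 1 adds $q_l\xi_l$ to coordinate $l$, with the $\xi_l$ independent and uniform on $\{0,\dots,2^j-1\}$. The integer sum in that coordinate is then the group sum plus $q_l(\xi_l+\text{carry})$, where the carry is less than $K$. Deleting the carry changes the law by at most $K2^{-j}$ per coordinate. Finally, pack the coordinates into one integer, in a base larger than every possible coordinate sum.

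Transmitter $i$ now has a nonnegative integer $E_i$ that is a function of $A_i=(T_i^m,\Omega_i)$, where $\Omega_i$ is a string of $\omega$ fair bits. Let $\Sigma=\sum_iE_i$, let $\hat F$ be the index decoded from $\Sigma$, and let $\hat V_i=v_i(T_i^m,\hat F)$. For any prescribed $\zeta>0$ we can make the law of $(T^m,\hat F,\Sigma)$ lie within total variation $\zeta$ of that of $(T^m,F,\Sigma')$, where $\Sigma'$ is generated from $F$ alone.

The sum $\hat V=\sum_i\hat V_i$ lies in a finite set $\mathcal V$ that does not depend on $\zeta$, and
$$h(\hat V+\Gamma|\Sigma)=h(\Gamma)+H(\hat V|\Sigma)-H(\hat V|\hat V+\Gamma,\Sigma).$$
Two laws within total variation $\zeta$ share a component of weight $1-\zeta$. Each conditional entropy on the right therefore differs between the two laws by at most $\zeta\ln|\mathcal V|+H_{\rm b}(\zeta)$, where $H_{\rm b}$ is the binary entropy. Also $h(\sum_iV_i+\Gamma|\Sigma')\ge mh_0$. We can thus fix $\zeta$ so small that
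$$h(\hat V+\Gamma|\Sigma)\ge m(h_0-\eta),\qquad \tfrac1m\mathsf E\|\hat V_i\|^2+\delta<P_i.\tag{15}$$
Nothing so far depends on $N$.

*Step 2: Computing the sums.* Let $P_{\min}=\min_iP_i$. For small $N$, choose a prime $p$ between $\frac12\sqrt{P_{\min}/N}$ and $\sqrt{P_{\min}/N}$; it exceeds every value of $\Sigma$. With inputs in $\sqrt N\{0,\dots,p-1\}$, rounding $Y/\sqrt N$ and reducing modulo $p$ turns the MAC into an adder over $\mathbb F_p$. Its additive noise has entropy less than $2$. Put
$$\tau=\frac{H(\Sigma)/m+\eta}{\ln p-2},\qquad n_2=m\ell,\qquad n_1=\lceil\tau n_2\rceil,\qquad n=n_1+n_2,$$
and let $\ell\to\infty$. These blocklengths have bounded gaps, so the others are reached by enlarging $n_1$ by a bounded amount.

Transmitter $i$ forms $\ell$ blocks $\mathbf A_i=(A_{i,1},\dots,A_{i,\ell})$ from its first $n_2$ source symbols and its first $\ell\omega$ message bits. This is possible if $R_0>\omega/m$. Its remaining source symbols and bits form a variable $W_i\in\mathcal W_i$.

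During the first $n_1$ channel uses, all transmitters apply the same linear source code and linear channel code over $\mathbb F_p$ to their $\ell$ encodings, as in [17], [18]. Since $\ell H(\Sigma)+n_2\eta\le n_1(\ln p-2)$, the receiver recovers the IID sequence $\boldsymbol\Sigma$ of sums with vanishing error probability. It feeds back the $\ell$ indices $\hat F$, which takes $\ell\ln M\le nR_{\rm F}$ nats. We analyze the next step with the true $\boldsymbol\Sigma$; this changes the error probability by $o(1)$.

*Step 3: Sending the rest.* For every value of $(\mathbf A_i,W_i)$, draw an independent codeword with $n_2$ IID $\mathcal N(0,\delta)$ entries. Transmitter $i$ sends its codeword plus its $\ell$ vectors $\hat V_i$. If this would exceed the energy $n_2P_i$, it sends zero. By (15), that event has vanishing probability.

Write $\mathbf Y'$ for the $n_2$ outputs of this step, and $A=(A_1,\dots,A_K)$. The receiver looks for a unique candidate $(\mathbf a,w)$ whose summed signal $\mathbf x(\mathbf a,w)$ satisfies
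$$P(\mathbf a|\boldsymbol\Sigma)\ge e^{-\ell H(A|\Sigma)-n_2\eta},\qquad \|\mathbf Y'-\mathbf x(\mathbf a,w)\|^2\le n_2N(1+2\eta).\tag{16}$$
Let $p(\cdot|\boldsymbol\Sigma)$ be the conditional density of $\mathbf Y'$, averaged over codebooks and ignoring the energy cutoff. It is a product over the $\ell$ blocks. By the law of large numbers and (15), with probability tending to one the true candidate satisfies (16) and
$$p(\mathbf Y'|\boldsymbol\Sigma)\le e^{-n_2(h_0-2\eta)}.\tag{17}$$

By (14), $R_+\le\ln p+O(1)$. Hence, as $N\to0$, we have $\tau\to0$ and $\tau R_+\le H(\Sigma)/m+\eta+o(1)$, uniformly in the rates. Moreover, $H(A|\Sigma)=mH(T)+K\omega\ln2-H(\Sigma)$. For small $N$ and large $\ell$ it follows that
$$\begin{aligned}\frac1{n_2}\Big(\ell H(A|\Sigma)+\sum_i\ln|\mathcal W_i|\Big)&\le H(T)-\frac{H(\Sigma)}m+\frac n{n_2}R_++\frac{n_1}{n_2}\ln|\mathcal T|\\&\le H(T)+R_++2\eta .\end{aligned}\tag{18}$$
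In words, the information in $\boldsymbol\Sigma$ repays the time spent on Step 2.

Consider first the candidates that are wrong at all $K$ transmitters. Their codewords are independent of $\mathbf Y'$. On the ball in (16), the noise density is at least $(2\pi eN)^{-n_2/2}e^{-n_2\eta}$. So, given the transmitted data and $\mathbf Y'$, the expected number of these candidates that satisfy (16) is at most
$$\Big(\prod_i|\mathcal W_i|\Big)\,e^{\ell H(A|\Sigma)+n_2\eta}\,(2\pi eN)^{n_2/2}e^{n_2\eta}\;p(\mathbf Y'|\boldsymbol\Sigma).$$
By (14), (17), and (18), this is at most $e^{n_2(6\eta-\epsilon)}$, which tends to zero.

Consider next the wrong candidates that are correct at some transmitter. Their number is at most
$$Ke^{n(R_+-R_0+\ln|\mathcal T|)}\le Ke^{n_2(\frac12\ln\frac1N-R_0+c)},$$
where $c$ depends neither on $N$ nor on $R_0$. Each contains a codeword independent of $\mathbf Y'$ and of its other codewords. Multiplying the maximal density of that codeword by the volume of the ball, each satisfies (16) with probability at most $\big(e(1+2\eta)N/\delta\big)^{n_2/2}$. The product of these two bounds tends to zero once $R_0$ exceeds a constant independent of $N$.

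The error probability averaged over codebooks thus vanishes, and we fix good codebooks. ∎

### B.4 Concluding the Proof of Theorem 3.3

*Achievability.* Fix $\epsilon'>0$. Choose $a$ so large that Lemma B.2 holds with $\epsilon'$ and (12) is within $\epsilon'$ of its limit. Let
$$R_i=\tfrac12\ln(1/D_i)-H(T_i)+\epsilon'.$$
With $Z$ an independent standard Gaussian, the rate-distortion function of $S_i$, given $T_i$ at both ends, is at most
$$I(S_i;S_i+\sqrt{D_i}Z\,|\,T_i)=\tfrac12\ln(1+1/D_i)-I(T_i;S_i+\sqrt{D_i}Z).$$
The last mutual information tends to $H(T_i)$ as $D_i\to0$. For small $D_i$, therefore, $R_i\ge R_0$, and a rate-$R_i$ index together with $T_i^n$ describes $\mathbf S_i$ within distortion $D_i+o(1)$.

Add to each index, bitwise, an independent uniform string known to all terminals. The results are uniform and independent of each other and of $T^n$. Since
$$H(T)+\sum_iR_i\le\frac12\ln\frac{\det\mathsf C}{\prod_iD_i}+(K+1)\epsilon',$$
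Lemma B.3 with $\epsilon'$ applies as soon as $N$ is small and
$$\frac GN\prod_iD_i\ge e^{2(K+3)\epsilon'}\det\mathsf C .$$
Fix strings for which the error probability vanishes, and project the reconstructions onto the ball of radius $\sqrt{2n}$. By the Cauchy–Schwarz inequality, decoding errors and the projection add only $o(1)$ to the distortions. This proves the achievability statement with $G$ in place of $P_{\rm eff}$.

For $R_{\rm F}>0$ we may take $G=P_{\rm eff}(R_{\rm F})$, by Lemma A.1. For $R_{\rm F}=0$ it remains to check that $P_{\rm eff}(0)\le G_0$. Given $\mathsf B$, let $\mathsf H$ be diagonal with entries $\sqrt{P_i/\mathsf B_{ii}}$, or $0$ where $\mathsf B_{ii}=0$. By the Cauchy–Schwarz inequality,
$$x(\mathsf B)^2=(\operatorname{tr}\mathsf H\mathsf B)^2\le\operatorname{tr}(\mathsf C^{-1}\mathsf B)\operatorname{tr}(\mathsf C\mathsf H\mathsf B\mathsf H)\le2\mathcal R(\mathsf B)\,G_0 .$$
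Thus $\gamma(r)^2\le2rG_0$, and letting $r\to0$ in (2) gives the claim.

*Converse.* For $R_{\rm F}>0$, combine Theorem 3.1 with $R_S\ge\frac12\ln(\det\mathsf C/\prod_iD_i)$. For $R_{\rm F}=0$, apply the same bound at a small positive feedback rate $R$. By (2) and the continuity of $\gamma$, $P_{\rm eff}(R)\to P_{\rm eff}(0)$ as $R\downarrow0$. ∎

## C Proofs of Corollaries 3.1 and 3.2 and of Theorem 3.4

**Corollary 3.2.** Section B.4 shows that $P_{\rm eff}(0)\le G_0$. It also proves achievability with $G_0$ and the converse with $P_{\rm eff}(0)$, which forces $G_0\le P_{\rm eff}(0)$. ∎

Similarly, for $R_{\rm F}>0$, Appendices A and B prove both halves of Theorem 3.3 with the value of an arbitrary stationary pair. Every stationary pair therefore has value $P_{\rm eff}(R_{\rm F})$.

**Corollary 3.1.** For $R_{\rm F}=0$, use (5). For $R_{\rm F}>0$, define $b_i\in(0,1)$ by $b_i/(1-b_i^2)=\lambda\sqrt{P_i}$, and choose $\lambda$ so that $b_1b_2=\hat\rho$. Let $\Delta=\operatorname{diag}(1-b_i^2)$. Then $\mathsf M=0$, and $\mathsf B=\mathsf C-\Delta\succeq0$ because $\hat\rho\ge|\rho|$. Moreover,
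$$1+\lambda x=\frac{1-\hat\rho^2}{(1-b_1^2)(1-b_2^2)},\qquad\text{so}\qquad \mathcal R(\mathsf B)-s=\frac12\ln\frac{1-\rho^2}{1-\hat\rho^2}=R_{\rm F}.$$
The pair is stationary. Its value is $x^2+\sum_iP_i(1-b_i^2)=P_1+P_2+2\hat\rho\sqrt{P_1P_2}$, and its threshold is $\sqrt{P_1P_2}\,(1-\hat\rho^2)/\hat\rho$. ∎

**Theorem 3.4.** Independent uniform messages can be generated as functions of independent Gaussian sequences. The upper bound thus follows from Fano's inequality and (3) with $\mathsf C=\mathsf I$; the case $R_{\rm F}=0$ is handled as in Section B.4.

For $\mathsf C=\mathsf I$ the sequences $T_i^n$ are independent and uniform, so they can serve as additional message bits. Lemmas B.2 and B.3, with equal $R_i$, then achieve the sum-rate $\frac12\ln(P^{\rm ind}_{\rm eff}/N)-2\epsilon$ for all small $N$.

For equal powers and $R_{\rm F}>0$, take $\mathsf B=\beta\mathsf I$ and $\lambda=\sqrt{\beta/P}/(1-\beta)$. Then $\mathsf M=0$ and $1+\lambda x=(1+(K-1)\beta)/(1-\beta)$. The last condition in (6) becomes the stated equation for $\beta$, and the value is $KP(1+(K-1)\beta)$. For $R_{\rm F}=0$, (5) gives $KP$. ∎
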